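\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Sharp crossover of the nonextensive entropy\\ in the standard map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations of the standard map have suggested that, as its parameter $a$
tends to zero, the nonextensive entropy $S_q$ with $q\simeq0.3$ grows linearly
up to a crossover time which diverges. We solve this problem rigorously in the
limit of fine graining, for every $0<q<1$. As $a\to0$, the entropy follows the
law $S_q(t)\sim t^{1-q}/(1-q)$, so that none of these indices gives linear
growth. The law breaks down at the time
$t_q=\frac{q}{1-q}\,\frac{2\pi^4}{a^{3/2}\ln(1/a)}$, and the constant is
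sharp. Afterwards $S_q$ grows exponentially, at a rate asymptotic to
$(1-q)\,a\ln(1/a)/2\pi^2$. The crossover is caused by the exponentially thin
layer around the main separatrix. The Boltzmann-Gibbs entropy is still
logarithmic in time when it occurs.
\end{abstract}

Gibbs compared the approach to equilibrium with the stirring of a dye in a
liquid \cite{gibbs}. The comparison becomes quantitative if one divides phase
space into $W$ equal cells, fills one of them, and records the fraction
$p_i(t)$ of the ensemble found in cell $i$ at time $t$. Latora and Baranger
\cite{lb} observed that under strong chaos the Boltzmann-Gibbs (BG) entropy
$S_1=-\sum_ip_i\ln p_i$ then increases at the Kolmogorov-Sinai rate. For
weaker chaos it has become customary to use the Tsallis entropy \cite{tsallis}
\begin{equation}\label{Sq}
S_q=\frac{\sum_ip_i^q-1}{1-q}
\end{equation}
and to look for an index $q$ which restores linear growth.

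The basic conservative test case is the standard map. On a torus of side $2\pi$
it reads
\begin{equation}\label{map}
f(x,y)=(x+y+a\sin x,\;y+a\sin x),\qquad a>0 .
\end{equation}
Baldovin, Tsallis and Schulze \cite{bts1,bts2} averaged (\ref{Sq}) over the
initial cell. From simulations with $a\ge0.65$ they proposed that $S_{0.3}$ is
linear up to a time $t_{cross}(a)$, after which $S_1$ is linear, and that
$\lim_{t\to\infty}\lim_{a\to0}\lim_{W\to\infty}S_{0.3}(t)/t\simeq0.71$. Later
simulations gave parameter-dependent indices for two coupled maps \cite{abt},
and the index $q=0$ for a single map with small $a$ \cite{ruiz}. On the
rigorous side, the splitting of the separatrices is known for small $a$
\cite{gelfreich}. Positivity results are available for the topological entropy
\cite{oliveira} and, in recent preprints concerning large $a$, for the
Kolmogorov-Sinai entropy \cite{openai,slijepcevic}. To our knowledge, neither
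the crossover time nor the growth of $S_q$ beyond it has been determined.

In this letter we obtain both. From now on $S_q(t)$ denotes the entropy
averaged over the $W=n^2$ square initial cells, each filled uniformly, in the
limit $n\to\infty$ at fixed $a$ and $t$. This is the order of limits prescribed
in \cite{bts1}, and we shall see that the limit exists for $t\ge2$. Put
\begin{equation}\label{const}
\Lambda=\frac{a\ln(1/a)}{2\pi^2},\qquad
t_q=\frac{q}{1-q}\;\frac{2\pi^4}{a^{3/2}\ln(1/a)} .
\end{equation}

\begin{theorem}
Fix $0<q<1$ and $0<\delta<1$, and let $a\to0$.
\begin{enumerate}
\item[(i)] If $t\to\infty$ with $t\le(1-\delta)t_q$, then
\[
S_q(t)=(1+o(1))\,\frac{t^{1-q}}{1-q}.
\]
\item[(ii)] Uniformly over all $t\ge(1+\delta)t_q$,
\[
\max_{t-10/a\le t'\le t}\ln S_q(t')=(1+o(1))\,(1-q)\Lambda\,(t-t_q).
\]
\item[(iii)] Uniformly over all $t\ge(2+\delta)t_q$,
\[
\ln S_q(t)\ge(1-o(1))\,(1-q)\Lambda\,(t-2t_q).
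\]
\item[(iv)] If $t\to\infty$ with $t=O(a^{-3/2}/\ln(1/a))$, then
$S_1(t)=\ln t+o(1)$.
\end{enumerate}
\end{theorem}

The window $10/a$ in (ii) is negligible compared with $t_q$, so (i) and (ii)
locate the end of the power law at $(1+o(1))t_q$. By (ii) and (iii), the upper
and lower limits of $t^{-1}\ln S_q(t)$ as $t\to\infty$ are both asymptotic to
$(1-q)\Lambda$. By (i), the iterated limit estimated as $0.71$ in \cite{bts2}
is zero.

The following heuristic picture explains (\ref{const}). A cell stretched by a
factor $\chi$ contributes about $\chi^{1-q}$ to $\sum_ip_i^q$. Most cells are
merely sheared, with $\chi\approx t$. The chaotic layer has area about
$\varepsilon\approx e^{-\pi^2/\sqrt a}$. A cell in it is stretched by
$1/\varepsilon$ when it first passes the saddle. Each further passage takes
$\pi^2/a$ steps and gives only a factor $a^{-1/2}$. The layer should therefore
contribute $\varepsilon^qe^{(1-q)\Lambda t}$, which becomes large at $t_q$.
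Its stretching is uneven during a passage, which is the reason for the window
in (ii). The main difficulty is that the layer is not uniformly hyperbolic.
Folded curves may follow the stable manifold and pass exceptionally close to
the saddle, and we must show, for {\em every} small $a$, that this does not
alter the constants.

We turn to the proof. Throughout, $s=1-q$, brackets denote the average over the
torus, and
\[
\M(t)=\langle\|Df^t\|^s\rangle .
\]
The multipliers of the saddle $(0,0)$ are $e^{\pm h}$, where
$a=4\sinh^2(h/2)$, so $h=\sqrt a\,(1+O(a))$. We set
\[
\lambda=\frac{2\pi}{h},\qquad
T=\Big\lceil\frac{h^{-3}}{(\ln\lambda)^{1/2}}\Big\rceil,\qquad
U=\frac{\lambda}{(\ln\lambda)^{1/4}},\qquad
J=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
These choices give
\begin{equation}\label{scales}
t_q\ll T\ll a^{-3/2},\qquad Th^2\ll U\ll\lambda\ll\Lambda T .
\end{equation}
Positive constants $c,C$ may depend on $q$ and may change from line to line.
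All estimates are for small $a$ and are uniform in the other variables. The
first step reduces the entropy to the tangent map.

\begin{lemma}\label{limit}
For $t\ge2$ the limit $S_q(t)$ exists. With $A=Df^t$,
\begin{equation}\label{sandwich}
\big\langle(\max|A_{ij}|)^s\big\rangle\le1+sS_q(t)\le
\big\langle(2+\textstyle\sum|A_{ij}|)^s\big\rangle .
\end{equation}
Likewise $S_1(t)$ is the average of a nonnegative function lying between
$\ln\max|A_{ij}|$ and $\ln(2+\sum|A_{ij}|)$.
\end{lemma}

\begin{proof}
Let $\square=[0,1]^2$. Magnified by $n/2\pi$, the image of the cell with corner
$z_j=2\pi j/n$ is, up to $O(1/n)$, the parallelogram $b_j+A(z_j)\square$, where
$b_j=nf^t(z_j)/2\pi$.

We claim that the pairs $(z_j,b_j\bmod\mathbb Z^2)$ equidistribute. For
$k\in\mathbb Z^2\setminus\{0\}$, any weak limit of
$n^{-2}\sum_je^{2\pi ik\cdot b_j}\delta_{z_j}$ has a bounded density $\psi$.
Shifting $j$ by a basis vector $e_l$ gives
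$\psi\,(e^{2\pi ik\cdot Ae_l}-1)=0$. By analyticity $\psi=0$ almost everywhere,
unless $k^{\top}A$ is constant. In that case $k^\top A=k^\top J^t$, because
$\langle A\rangle=J^t$. This is impossible, since at the saddle
\[
\det(A-J^t)=2\sinh(th)\,\big[t\tanh(h/2)-\tanh(th/2)\big]>0\qquad(t\ge2).
\]
The claim follows from Weyl's criterion.

The entropy of a parallelogram depends continuously on its shape and position.
Hence $1+sS_q=\langle\int_{\mathbb R^2}\varrho^q\rangle$ and
$S_1=-\langle\int_{\mathbb R^2}\varrho\ln\varrho\rangle$, where $\varrho(b)$ is
the area of $A\square\cap(b+\square)$. This is a probability density. It is
bounded by $1$ and by each $1/|A_{ij}|$, and its support $A\square-\square$ has
area $2+\sum|A_{ij}|$. The pointwise bounds give the lower estimates, and
Jensen's inequality gives the upper ones.
\end{proof}

In particular $1+sS_q(t)$ is comparable to $\M(t)$. To estimate $\M$ we use
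three published results.

\smallskip\noindent{\bf(N)} \cite{neishtadt,kp,bg}
Suppose that a real-analytic exact symplectic map of an annulus equals
$\mathrm{id}+\rho X_{H_0}+O(\rho^2)$ on a fixed complex neighbourhood, where
$X_{H_0}$ is the vector field of a bounded analytic Hamiltonian. On a smaller
neighbourhood, the map differs by $O(e^{-c_0/\rho})$ from the time-$\rho$ flow
of a real-analytic Hamiltonian $H=H_0+O(\rho)$. We take $0<c_0\le1$ and put
$\kappa=e^{-c_0/(10h)}$.

\smallskip\noindent{\bf(M)} \cite{moser,fs,duarte}
In the variables $(x,v)$, $v=y/h$, the map $f$ is $O(h^2)$-close to the
time-$h$ flow of the pendulum $v^2/2+\cos x$. Near the saddle there are
real-analytic symplectic coordinates $(\xi,\eta)$ in which
\[
f(\xi,\eta)=(\xi e^{h\omega(I)},\,\eta e^{-h\omega(I)}),\qquad
I=\xi\eta,\quad\omega(0)=1 .
\]
They are defined on a complex bidisc whose radius, say $20r_0$, is independent
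of $h$. The change of coordinates, its inverse and $\omega$ are bounded
uniformly in $h$. We take $r_0$ small and let $Q$ be the real box
$|\xi|,|\eta|\le r_0$.

\smallskip\noindent{\bf(G)} \cite{gelfreich}
Parametrize the unstable and stable separatrices by functions $\Gamma^u(\tau)$
and $\Gamma^s(\tau)$, analytic in $e^{\tau}$ and $e^{-\tau}$ respectively, so
that $f$ acts by $\tau\mapsto\tau+h$. At their first intersection on $x=\pi$,
Lazutkin's formula holds:
\[
|dx\wedge dy\,(\dot\Gamma^u,\dot\Gamma^s)|
=4\pi h^{-2}e^{-\pi^2/h}\,(\omega_0+o(1)),\qquad\omega_0=1118.8\ldots
\]

We also need an elementary perturbation estimate.

\begin{lemma}\label{pert}
(a) Suppose that all products of consecutive terms of a sequence of $t$
matrices have norm at most $K$, where $K\ge1$. If each matrix is changed by at
most $\zeta\le1/(2Kt)$, these products change by at most $2K^2t\zeta$.

(b) Let $F$ have bounded first and second derivatives on complex balls of fixed
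radius around an orbit $z_0,\dots,z_t$, and let $\|DF^n(z_j)\|\le K$ for
$j+n\le t$. Change $z_0$, and $F$ in the $C^1$ norm, by at most
$\zeta\le c(Kt)^{-2}$. Then the orbit moves by at most $4Kt\zeta$, and the
derivatives along it are bounded by $2K$.
\end{lemma}

\begin{proof}
In (a), expansion of the product bounds the change by $K((1+K\zeta)^t-1)$. In
(b), variation of constants and induction bound the displacement by
$K\zeta+Kt\,[\zeta+C(4Kt\zeta)^2]\le4Kt\zeta$. Then apply (a) with perturbation
$CKt\zeta$.
\end{proof}

Call a real point $z$ {\em tame} if $\|Df^n(f^jz)\|\le e^{C\lambda}$ whenever
$j+n\le T$. We now go through phase space for $1\le t\le T$, approaching the
main separatrix in stages.

Away from the resonances $y=0$ and $y=\pi$, a finite Lindstedt series suffices.
We solve
\[
X(\theta+\nu)-2X(\theta)+X(\theta-\nu)=a\sin X(\theta)
\]
to order $a^N$, with $X=\theta+\sum_{j=1}^Na^jX_j(\theta,\nu)$. At order $j$
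the right side is an odd trigonometric polynomial of degree at most $j$. The
only divisors are therefore $\sin^2(m\nu/2)$ with $1\le m\le N$.

Take $N=2$ where $\dist(\nu,\pi\mathbb Z)\ge1/4$; there the divisors are
bounded below. Take $N=3$ where $a^\mu/2\le\dist(\nu,\pi\mathbb Z)\le1$; there
they exceed $ca^{2\mu}$, since $\pi/3>1$. Fix $\mu>0$ small. In both cases the
change of variables $(x,y)=(X(\theta),X(\theta)-X(\theta-\nu))$ is within
$O(\sqrt a)$ of the identity in $C^2$, and it turns $f$ into
$(\theta+\nu,\nu)+O(a^3)$ in $C^1$. The drift of $\nu$ is $O(Ta^3)=o(a^\mu)$,
so an orbit can be followed in one chart. Since $T^2a^3\to0$,
Lemma~\ref{pert}(a) gives
\begin{equation}\label{shear}
Df^t=J^t+o(t)\qquad\text{if }\dist(y,\pi\mathbb Z)\ge a^\mu .
\end{equation}
All these points are tame.

Near the two resonances we use (N). Near $y=0$ put $y=\rho v$ with $\rho=2^jh$.
Near $y=\pi$ put $y-\pi+\frac a2\sin x=\rho v$ with $\rho=2^ja$. Direct
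expansion shows that $f$ in the first case, and $f^2$ in the second, satisfy
the hypothesis of (N) near $|v|\le12$, with
\[
H_0=\frac{v^2}2+\frac a{\rho^2}\cos x
\qquad\text{and}\qquad
H_0=v^2-\frac{a^2}{8\rho^2}\cos2x
\]
respectively. The region left out of (\ref{shear}) is covered by two
{\em central zones} ($j=0$, $|v|\le10$) and by {\em annuli} ($j\ge1$,
$5\le|v|\le10$, $\rho\le a^\mu$).

Let $m_+$ and $m_-$ be the supremum and infimum of $|\nabla H|$ on an orbit of
$H$. Write a solution of the variational equation as
$\alpha X_H+\beta\nabla H/|\nabla H|^2$. Then $\beta$ is constant and
$|\dot\alpha|\le C|\beta|/m_-^2$. The derivative of the flow over time $\rho t$
is thus at most
\begin{equation}\label{flow}
C(1+\rho t)(m_+/m_-)^2\le C(1+\rho t)/\Delta .
\end{equation}
Here $\Delta=1$ in an annulus, and in a central zone $\Delta$ is the distance
from $H$ to its saddle values. The inequality holds because the critical points
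are nondegenerate: $m_+/m_-$ is bounded on orbits near an elliptic point, and
$|\nabla H|^2\ge c\Delta$ on the others. Nondegeneracy also shows that
$\{\Delta<\zeta\}$ has area $O(\zeta|\ln\zeta|)$ for small $\zeta$, so
$\int\Delta^{-s}dx\,dv\le C$.

Lemma~\ref{pert}(b) transfers (\ref{flow}) to the map in three cases.
\begin{itemize}
\item In an annulus, $K\le CT$ and the error in (N) is smaller than any power
of $a$.
\item In the central zone of $y=\pi$, we also have $K\le e^{CaT}=e^{o(\lambda)}$
by Gronwall's inequality, and the error is $O(e^{-c_0/a})$.
\item In the central zone of $y=0$ with $\Delta\ge\kappa^2$, we have
$K\le CT\kappa^{-2}$ and the error is $O(\kappa^{10})$.
\end{itemize}
Returning to $(x,y)$ costs a factor $C/\rho$. All these points are therefore
tame, and they contribute to $\M(t)$ at most
\begin{equation}\label{res}
C\sum_\rho\rho\,(t+1/\rho)^s\le C(a^\mu t^s+a^{\mu q})=o(t^s).
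\end{equation}

There remain the points near $y=0$ with $\Delta<\kappa^2$. Each has the form
\begin{equation}\label{left}
f^n(z),\qquad0\le n\le C\lambda,\quad z\in Q,\quad|I(z)|\le\kappa .
\end{equation}
Indeed, its backward orbit follows the pendulum separatrix into $Q$ within
$C\lambda$ steps, while $H$ changes by $O(\lambda\kappa^{10})$. The analytic
function $H\circ f-H$ is $O(\kappa^{10})$ and vanishes at the origin. Summing
it along orbits, we find that $H-H(0)=O(\lambda\kappa^{10})$ on both axes of
$Q$. Since $f$ fixes the origin, $|\nabla H(0)|=O(\lambda\kappa^{10})$, so
$H(0)$ equals the saddle value to the same accuracy. Finally
$|\partial_\xi\partial_\eta H|\ge c$ on $Q$, whence
$|I|\le C(\Delta+\lambda\kappa^{10})\le\kappa$.

An orbit with small $I\ne0$ alternates {\em passages} by the saddle with
excursions of $O(\lambda)$ steps. Each excursion follows the upper or the lower
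separatrix according to the sign of $\xi$. During a passage the quantities
\[
u=I/\varepsilon,\qquad
\theta=\lambda\Big(\frac{\ln|\xi_n|}{\omega(I)}-nh\Big)
\]
do not depend on the time $n$. Their evolution is a separatrix map
\cite{chirikov}, which we need with error bounds. We write $\E$ for any
quantity that is $O(e^{-c/h})$.

\begin{lemma}\label{sep}
One can choose $\varepsilon$, with
$L:=\ln(1/\varepsilon)=\pi^2/h+O(\ln\lambda)$, so that consecutive passages
are related by
\begin{equation}\label{sm}
\begin{aligned}
u'&=u+\sin(\theta+\theta_\pm)+\beta(\theta,u),\\
\theta'&=\theta+b_\pm+\alpha(\theta,u)
+\lambda\ln|\varepsilon u'|/\omega(\varepsilon u').
\end{aligned}
\end{equation}
The real constants $\theta_\pm,b_\pm$ and the real-analytic functions
$\alpha,\beta$ depend on the separatrix followed. For complex arguments with
$|\im\theta|\le3$ and $|\varepsilon u|\le4\kappa$,
\[
\alpha,\ \alpha_\theta,\ \beta_u=\E,\qquad\alpha_u=O(\lambda\varepsilon),
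\qquad\beta,\ \beta_\theta=o(1)+\E|u| .
\]
The two exits from $Q$ are $(L-\ln|u'|+O(1))/h$ steps apart.
\end{lemma}

\begin{proof}
Use the coordinates $(\tau,I)$, with $\tau=\ln(\pm\xi)/\omega(I)$ at the exit
and $\tau=-\ln(\pm\eta)/\omega(I)$ at the entrance. In both charts the area
form is $\omega(I)\,d\tau\wedge dI$ and $f$ is the shift $\tau\mapsto\tau+h$.
An excursion $f^N$, with $Nh$ bounded, commutes with the shift. It thus has the
form
\[
(\tau,I)\mapsto(\tau+Nh+A(\tau,I),\;I+B(\tau,I)),
\]
where $A$ and $B$ have period $h$ in $\tau$. Comparison with the pendulum shows
that they are holomorphic and bounded for $|\im\tau|,|I|\le c$. On
$|\im\tau|\le4/\lambda$ their nonconstant Fourier parts are therefore $\E$,
together with their derivatives.

Consider $\Theta(\tau)=B(\tau,0)$, the value of $I$ on the returning unstable
separatrix. By symmetry it suffices to treat the upper one. By (M) and
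Gronwall's inequality, $\Gamma^u$ approaches a real time translate of the
pendulum solution $x=4\arctan e^\tau$, uniformly on compact subsets of
$|\im\tau|\le1$. In this strip the solution is regular, and it enters the
bidisc for large real part of $\tau$. So $\Theta$ is holomorphic and bounded in
the strip, and its $m$th harmonic is $O(e^{-2\pi|m|/h})$.

Let $\tau_0$ correspond to the homoclinic point in (G), and put
$\varepsilon=|\dot\Theta(\tau_0)|/\lambda$. On the stable axis, the Hamiltonian
field of $I$ is $\pm\dot\Gamma^s$. Hence $|\dot\Theta(\tau_0)|$ is $1/h$ times
the quantity in (G), which gives the value of $L$. As $4\pi>\pi^2$, the
harmonics with $|m|\ge2$ are negligible. For $|\im\theta|\le4$ we get
\[
\Theta(\tau_0+\theta/\lambda)
=k_0+k_1\cos\theta+k_2\sin\theta+o(\varepsilon),\qquad|k_2|\sim\varepsilon .
\]
This function vanishes at $\theta=0$. It also vanishes at some
$\theta=\pi+o(1)$. To see this, note that $x^u(\tau)+x^u(\tau-h)=2\pi$ has a
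root $\tau=\tau_0+h/2+o(h)$. The corresponding orbit satisfies
$x_n=2\pi-x_{-1-n}$, so it is homoclinic. The two zeros force
$k_0,k_1=o(\varepsilon)$.

Conservation of area reads
\[
\omega(I+B)\,[(1+A_\tau)(1+B_I)-A_IB_\tau]=\omega(I).
\]
For $|I|\le4\kappa$ it gives $B_I=\E$, so $B=\Theta+\E|I|$. This is the first
line of (\ref{sm}). In the same range $\lambda A$ is a constant plus $\E$.
During a passage, the exit and entrance coordinates $\tau$ differ by
$\ln|I|/\omega(I)$. This gives the second line and the number of steps. The
bounds on $\theta$-derivatives follow from Cauchy's estimate.
\end{proof}

For later use, note that
\begin{equation}\label{dict}
qL=s\Lambda t_q+o(\lambda),\qquad\frac{h\ln\lambda}{L}=\Lambda+O(h^2).
\end{equation}

The outer part of the layer, $z\in Q$ with $U<|u|\le\kappa/\varepsilon$, is now
easy. A passage lasts at least $c/h^2$ steps, so in time $2T$ there are
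$k=O(Th^2)=o(U)$ passages. By (\ref{sm}), $u$ changes by a factor at most $2$
during this time. In the coordinates $(\theta,\lambda\ln|u|)$ the derivative of
(\ref{sm}) is $O(\lambda/U)$, and $(C\lambda/U)^k=e^{o(\lambda)}$. Moreover the
norm of $(d\theta,\lambda\,du/u)$ is comparable to that of
$\lambda(d\xi/\xi,d\eta/\eta)$. Hence
\[
\|Df^t(z)\|\le e^{o(\lambda)}(|\xi|^{-1}+|\eta|^{-1}),\qquad t\le2T .
\]
Since $|\xi|,|\eta|\ge\varepsilon$ in every passage, the corresponding points
(\ref{left}) are tame. Since
$\int_{Q,\,|\xi\eta|\le\kappa}|\xi|^{-s}d\xi\,d\eta\le C\kappa^q$, they
contribute to $\M(t)$, for $t\le T$, at most
\begin{equation}\label{outer}
e^{o(\lambda)}\kappa^q=o(1).
\end{equation}
Here and below, going from $z$ to the $O(\lambda)$ points $f^n(z)$ costs only a
power of $\lambda$, by the chain rule and conservation of area.

In the inner part, $|u|\le U$, we must deal with the folds. We measure them by
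the degree of a complex extension of the curve. A {\em piece} of degree $d$ is
a pair $P=(D,\varphi)$, where $D\subset\mathbb C$ is a bounded simply connected
domain symmetric about $\mathbb R$, and $\varphi$ is a proper holomorphic map
of degree $d$ from $D$ onto the unit disc, real on $\mathbb R$. Its {\em core}
is $\{\sigma\in D\cap\mathbb R:|\varphi|\le1/8\}$. Its {\em weight} is
\[
w(P)=d^4\ell^q,\qquad
\ell=\text{length of }\{\sigma\in D\cap\mathbb R:|\varphi|<1/2\}.
\]
The next lemma is the key point. It shows that one passage multiplies the total
weight by at most $C\lambda^s$, however degenerate the folds are.

\begin{lemma}\label{split}
There are $\delta_0>0$ and $C$ such that, for large $\lambda$ and every piece
$P$, the following holds.

(a) The integral of $\dist(\sigma,\partial D)^{-s}$ over the core is at most
$Cw(P)$.

(b) Let $g$ be holomorphic on $D$ and real on $\mathbb R$. Suppose that
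$|g-b-\sin(\varphi+b')|\le\delta_0$, with real constants $b,b'$ and
$|b|\le\delta_0\lambda$. Then the core of $P$, minus the zeros of $g$, is
covered by the cores of countably many pieces $P_i=(D_i,\varphi_i)$ with
\[
D_i\subset D,\qquad\varphi_i=\lambda\ln(g/g_i),\qquad
\sum_iw(P_i)\le C\lambda^sw(P),
\]
where the $g_i$ are nonzero real constants.
\end{lemma}

\begin{proof}
Let $Y=\{\sigma\in D\cap\mathbb R:|\varphi|\le1/4\}$. Given $\sigma\in Y$,
compose $\varphi$ with a Riemann map of the unit disc onto $D$ which sends $0$
to $\sigma$. The result is a Blaschke product of degree $d$ with modulus at
most $1/4$ at $0$. It therefore has a zero of modulus at most $4^{-1/d}$.
Koebe's growth and one-quarter theorems yield
\begin{equation}\label{koebe}
\dist(\sigma,\partial D)\ge c\,d^{-2}\dist(\sigma,\varphi^{-1}(0)).
\end{equation}
If $Z$ has at most $3d$ points, the set of real $\sigma$ within $r$ of $Z$ has
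length at most $6dr$. Hence
\begin{equation}\label{rearr}
\int_Y\dist(\sigma,Z)^{-s}d\sigma\le Cd^s\ell^q .
\end{equation}
This proves (a).

For (b) we use three properties of $\sin(z+b')$ on the unit disc. It takes each
value at most twice. For every $\zeta\in\mathbb C$, it stays at distance at
least $c_1$ from $\zeta$ on some circle $|z|=r\in[1/2,3/4]$. It maps connected
sets of diameter at least $1/8$ to sets of diameter at least $c_1$. The last
two properties hold, by compactness, with an absolute constant $c_1>0$. Take
$\delta_0\ll c_1$. The first two and Rouch\'e's theorem show that
\begin{equation}\label{val}
g\text{ takes each value at most $2d$ times in }\{|\varphi|<1/2\}.
\end{equation}
By the third, $\varphi$ varies by less than $1/8$ on any connected set on which
$g$ varies by at most $c_1/2$.

We can now count critical points. Cover $g(\{|\varphi|\le1/4\})$ by a bounded
number of open discs of diameter $c_1/2$. The components of their preimages
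which meet $\{|\varphi|\le1/4\}$ lie in $\{|\varphi|<3/8\}$. They are simply
connected by the maximum principle, and $g$ is proper on them. By the
Riemann-Hurwitz formula and (\ref{val}), $g$ has at most $Cd$ critical points
in $\{|\varphi|\le1/4\}$, counted with multiplicity.

For $g_*=\pm e^{m/(8\lambda)}$, $m\in\mathbb Z$, put
$\Omega=\{g_*e^{z/\lambda}:|z|<1\}$. Let the $D_i$ be the components of the
sets $g^{-1}(\Omega)$ which meet the core of $P$, and let $g_i$ be the
corresponding $g_*$. The sets $\Omega$ involved have diameter
$O(\delta_0+1/\lambda)\le c_1/2$, so $D_i\subset\{|\varphi|<1/4\}$. As above,
each $(D_i,\varphi_i)$ is a piece. Their cores give the required cover. Also
$\ell_i\le\ell$, and no point belongs to more than $17$ of the $D_i$.

A piece of degree $d_i$ contains $d_i-1$ critical points of $g$. Thus
$\sum_{d_i\ge2}d_i\le Cd$, and the pieces with $d_i\ge2$ have total weight at
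most $Cd^4\ell^q$.

If $d_i=1$, Koebe's distortion theorem shows that $|\varphi_i'|$ is comparable
to $1/\ell_i$ where $|\varphi_i|<1/2$. These pieces therefore have total weight
at most
\[
C\lambda^s\int_Y|g'/g|^s\,d\sigma .
\]
Let $Z$ consist of the zeros of $\varphi$ and the zeros of $g$ in
$\{|\varphi|<1/2\}$; it has at most $3d$ points. By (\ref{koebe}) and Schwarz's
lemma, the disc of radius $r=cd^{-2}\dist(\sigma,Z)$ about $\sigma\in Y$ lies
in $\{|\varphi|<1/2\}$. It contains no zero of $g$. By Bloch's theorem, its
image under $\ln g$ contains a disc of radius $cr|g'/g|(\sigma)$. This radius
is at most $Cd$, since otherwise the image would contain $2d+1$ points
congruent modulo $2\pi i$, contrary to (\ref{val}). Hence
$|g'/g|\le Cd^3/\dist(\sigma,Z)$, and (\ref{rearr}) bounds the total weight by
$C\lambda^sd^{4s}\ell^q$.
\end{proof}

To apply the lemma, lift $f$ to $\mathbb C^2$ and let
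$\Sigma=\{|\im x|,|\im y|<1\}$. As $r_0$ is small, the bidisc of (M) lies in
$\frac12\Sigma$. By a {\em curve} we mean a holomorphic map $\gamma$ from
$\{|z|<4\}$ to $\Sigma$, real on $\mathbb R$. For $\sigma\in[-1,1]$, let
$R_t(\sigma)$ be the largest $R\le1$ such that $f^n\gamma(z)\in\Sigma$ for all
$|z-\sigma|<R$ and $0\le n\le t$. This function is $1$-Lipschitz in $\sigma$
and nonincreasing in $t$. Schwarz's lemma for a strip gives
\begin{equation}\label{schwarz}
|(f^t\gamma)'(\sigma)|\le C/R_t(\sigma).
\end{equation}

\begin{lemma}\label{layer}
Suppose that, for some $0<b\le8r_0$, a curve satisfies $|\xi|\le b$,
$|\eta|\le8r_0$ and $b\,|\eta(z)-\eta(0)|\le\varepsilon/\lambda$ on $|z|<4$.
Let $G$ be the set of $\sigma\in[-1,1]$ with $\gamma(\sigma)\in Q$ and
$|u|\le U$. Then
\[
\int_GR_t^{-s}\,d\sigma\le e^{s\Lambda t+o(\lambda)}\qquad(t\le2T).
\]
\end{lemma}

\begin{proof}
We first modify the curve slightly, so that it defines a piece. Let
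$N=\lceil C_1T\rceil$ and
\[
\varphi(z)=\arcsin\frac{\xi(z)}{20b}+\Big(\frac z3\Big)^N .
\]
Then $|\varphi|\le1/8$ for $|z|\le2$, and $|\varphi|>2$ for $|z|=7/2$. By
Rouch\'e's theorem, the component of $\{|\varphi|<1\}$ containing $0$ is a
piece of degree at most $N$. Its core contains $[-1,1]$, and its weight is
$O(N^4)$.

Let $\tilde\gamma$ be obtained by replacing $\xi$ with $20b\sin\varphi$. On
$|z|\le2$ it differs from $\gamma$ by $O((2/3)^N)$, which is much less than
$\varepsilon$. The map $f$ is uniformly Lipschitz on $\Sigma$. So if $C_1$ is
large, then for $|z|\le2$ and up to time $2T$, the orbit of $\gamma(z)$ stays
in $\Sigma$ as long as that of $\tilde\gamma(z)$ stays in $\frac12\Sigma$.

Let $\theta_j,u_j$ refer to the $j$th passage of $\tilde\gamma$, starting with
$j=0$. We construct generations of pieces whose cores cover $G$ up to a
countable set. On each piece $(D,\varphi)$ of generation $j$, the functions
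$\theta_j,u_j$ will be holomorphic and satisfy
\begin{equation}\label{adapt}
\theta_j=\theta_*+\varphi+\E,\qquad u_j=u_*+O(U/\lambda),\qquad|u_*|\le2U,
\end{equation}
with real constants $\theta_*,u_*$.

For generation $0$, apply Lemma~\ref{split}(b) with $g=\sin\varphi$ and keep
the pieces whose cores meet $G$. On each of them $\xi$ is a constant times
$e^{\varphi_i/\lambda}$. Then (\ref{adapt}) holds with $|u_*|\le U+1$, by the
assumption on $\eta$ and the inequality $|I\ln|\xi||\le C|I|^{1/2}$.

Given a piece of generation $j$, put
\[
g=u_{j+1}\,e^{(\theta_j-\theta_*)/\lambda}.
\]
By (\ref{sm}), (\ref{adapt}) and $U=o(\lambda)$, we have
$g=u_*+\sin(\varphi+\theta_*+\theta_\pm)+o(1)$. So Lemma~\ref{split}(b) applies
again. On each new piece $g=g_ie^{\varphi_i/\lambda}$, and (\ref{sm}) gives
\[
u_{j+1}=g_ie^{O(1/\lambda)},\qquad
\theta_{j+1}=\theta_*+b_\pm+\lambda\ln|\varepsilon g_i|+\varphi_i+\E .
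\]
The sign of $g_i$ fixes the next separatrix. This is (\ref{adapt}) for $j+1$,
and the errors do not accumulate. The constant $|u_*|$ increases by at most $3$
at each generation.

We stop at generation $k=\lceil th/(L-\ln\lambda)\rceil+1$. By (\ref{scales}),
$k=o(U)$, so $|u_*|\le2U$ throughout. By Lemma~\ref{sep}, passage $k$ ends
after time $t$. On a piece of generation $k$, (\ref{adapt}) and the normal form
show that the complex orbit stays in the bidisc during each passage, and exits
within $O(h)$ of a real orbit. In the variables $(x,v)$ an excursion multiplies
this distance by a bounded factor. The orbit thus stays in $\frac12\Sigma$, so
$R_t(\sigma)\ge\min(1,\dist(\sigma,\partial D))$. Lemma~\ref{split} now gives
\[
\int_GR_t^{-s}\,d\sigma\le CN^4(C\lambda^s)^{k+1}.
\]
Finally, $k=o(\lambda)$ and $k\ln\lambda=\Lambda t+o(\lambda)$ by (\ref{dict}).
\end{proof}

We can now prove (i) and (iv). A line of constant $\eta$ meets the inner layer
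$\{z\in Q:|u|\le U\}$ in the segment
$|\xi|\le b_1=\min(r_0,U\varepsilon/|\eta|)$. Applying Lemma~\ref{layer} and
(\ref{schwarz}) to the curve $\xi=b_1z$, we find
\[
\int_{-b_1}^{b_1}|\partial_\xi f^t|^s\,d\xi\le
b_1^q\,e^{s\Lambda t+o(\lambda)} .
\]
The analogous bound holds on lines of constant $\xi$. There we first cut the
segment into $\lceil4\lambda U\rceil$ equal parts, to meet the hypothesis on
$\eta$. Since $\int b_1^q\,d\eta\le C(U\varepsilon)^q$, the inner layer and its
images (\ref{left}) contribute to $\M(t)$ at most
\begin{equation}\label{inner}
\varepsilon^qe^{s\Lambda t+o(\lambda)}
=e^{s\Lambda(t-t_q)+o(\lambda)}\qquad(t\le T).
\end{equation}

The product $\Lambda t_q$ is of order $\lambda$, so (\ref{inner}) tends to zero
for $t\le(1-\delta)t_q$. By (\ref{shear}), (\ref{res}) and (\ref{outer}), both
bounds in (\ref{sandwich}) are then $(1+o(1))t^s$ as $t\to\infty$. This proves
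(i).

For (iv), choose a fixed $q$ so close to $1$ that $t\le t_q/2$.
Lemma~\ref{limit} and Jensen's inequality give
\[
S_1(t)\le s^{-1}\ln\big\langle(2+\textstyle\sum|A_{ij}|)^s\big\rangle
=\ln t+o(1).
\]
Lemma~\ref{limit} and (\ref{shear}) give
$S_1(t)\ge(1-Ca^\mu)(\ln t+o(1))=\ln t+o(1)$.

The same estimates prove the upper bound in (ii) for $t\le T$. To reach
arbitrarily long times, let
\[
V(t)=\sup_\gamma\int_{-1}^1R_t^{-s}\,d\sigma ,
\]
the supremum being over all curves. Horizontal and vertical lines give
$\M(t)\le CV(t)$, by (\ref{schwarz}). We claim that
\begin{equation}\label{V}
V(t+t')\le CV(t)V(t'),\qquad
V(t)\le e^{s\Lambda t+C\lambda}\quad\text{for }t\le T .
\end{equation}

For the first inequality, cover $[-1,1]$, with overlap at most two, by
intervals with centres $\sigma_i\in[-1,1]$ and radii $r_i=R_t(\sigma_i)/4$. The
Lipschitz property gives $\sum r_i^q\le C\int R_t^{-s}$. Each map
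$z\mapsto f^t\gamma(\sigma_i+r_iz)$ is a curve, so its interval contributes at
most $r_i^qV(t')$ to $\int R_{t+t'}^{-s}$.

For the second, Lemma~\ref{pert}(b) gives $R_t(\sigma)\ge e^{-C\lambda}$ if
$\gamma(\sigma)$ is tame. Otherwise, as we have seen, $f^{-n}\gamma(\sigma)$ is
in the inner layer for some $n\le C\lambda$. For each $n$, cover these
parameters by $O(\varepsilon^{-2})=e^{O(\lambda)}$ intervals of radius
$\varepsilon^2$ centred at such parameters $\sigma_i$. Lemma~\ref{layer}
applies, with time $t+n$, to each curve
$f^{-n}\gamma(\sigma_i+\varepsilon^2z)$. Summing proves (\ref{V}).

For $t\ge T$, (\ref{V}) and (\ref{scales}) give
\[
\ln V(t)\le s\Lambda t+C\lambda t/T=(1+o(1))\,s\Lambda(t-t_q).
\]
Since $V$ is nondecreasing, the upper bound in (ii) is complete.

It remains to exhibit enough expanding orbits. Call an {\em arc} a real graph
$u=u(\theta)$ over an interval of length $2\pi$, with $0<u\le2$ and slope at
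most $\lambda^{-1/2}$ in modulus. If $u\le1$ at its left end, select a
subinterval of length at least $c$ on which
$\sin(\theta+\theta_\pm)\in[1/3,1/2]$. Otherwise select one on which this sine
lies in $[-1/2,-1/3]$. On that subinterval Lemma~\ref{sep} gives
\[
\tfrac14\le u'\le2,\qquad0.8\le|du'/d\theta|\le1.1,\qquad
\lambda/3\le|d\theta'/d\theta|\le5\lambda .
\]
The image is a graph of slope $O(1/\lambda)$, and it contains at least
$c\lambda$ disjoint arcs. After $k$ repetitions there are at least
$(c\lambda)^k$ arcs, each coming from a $\theta_0$-interval of length at least
$(5\lambda)^{-k}$. Thus $|d\theta_k/d\theta_0|\ge(\lambda/3)^k$ on a set of
measure at least $c^k$.

Given $t\ge t_q$, write
\[
ht=(k+1)L+m,\qquad k\in\mathbb N,\quad0\le m<L .
\]
For each $\eta\in[r_0/2,r_0]$, the segment $e^{-m}\le u\le2e^{-m}$ contains an
arc. On it $d\theta_0/d\xi$ is comparable to $\lambda e^m/\varepsilon$. By
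Lemma~\ref{sep}, the selected orbits end passage $k$ at times $n$ with
$h|n-t|\le C(k+1)$. At that moment $\theta_k$ has gradient $O(\lambda)$ as a
function of $(x,v)$. In these variables $\|Df^{\pm1}\|\le1+Ch$, so going from
time $n$ to time $t$ costs at most $e^{C(k+1)}$. Therefore
$|\partial_\xi f^t|\ge\lambda^{-C}e^m\varepsilon^{-1}(c\lambda)^k$ on a set of
area at least $\lambda^{-C}e^{-m}\varepsilon c^k$. It follows that
$\M(t)\ge\lambda^{-C}(\varepsilon e^{-m})^q(c\lambda^s)^k$, and (\ref{dict})
gives
\begin{equation}\label{lower}
\ln\M(t)\ge(1-o(1))\,s\Lambda t-q(L+m).
\end{equation}
As $m<L$, this proves (iii). Finally, $L/h\sim\pi^2/a$ and $\pi^2<10$. Every
window of length $10/a$ thus contains a time $t'$ with $m\le h$. Applying
(\ref{lower}) at $t'$ gives the lower bound in (ii), and the theorem is proved.
\hfill$\square$

\medskip
In conclusion, the long transient reported in \cite{bts1} does exist as
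$a\to0$, and its duration diverges as $a^{-3/2}/\ln(1/a)$. During it the
entropies are those of a pure shear, and no $q\in(0,1)$ is singled out. Each
index has its own crossover time, proportional to $q/(1-q)$, at which an
exponentially small fraction of the initial cells takes over the average. By
(iv), this is not yet a transition to linear BG growth. The theorem is
asymptotic, so it does not conflict with short-time fits at $a$ of order one.
It also leaves open the behaviour of $S_1$ on longer time scales.

\section{Acknowledgments}
Several ideas used here come from earlier work. The separatrix map and the
estimate of the stretching per passage belong to the classical theory of the
stochastic layer \cite{chirikov}. Duarte \cite{duarte} and Gorodetski
\cite{gorodetski} combined the uniform normal form with splitting formulas to
construct horseshoes, and our lower bound is in that spirit. Controlling growth
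by repeated subdivision of curves is due to Yomdin \cite{yomdin}. The estimate
of $\int|g'/g|^s$ is modelled on Nevanlinna's lemma on the logarithmic
derivative.

\end{document}
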